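\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gd}{\g^{\sigma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
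\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Gelfand property of $(GL_{2n}(\R),Sp_{2n}(\R))$]
{Involutions of conormal spaces and a short proof of the Gelfand property
of $(GL_{2n}(\R),Sp_{2n}(\R))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aizenbud and Sayag that transposition
fixes all $Sp_{2n}(\R)$-bi-invariant distributions on $GL_{2n}(\R)$. On the
conormal space to any double coset, a translate of transposition acts as the
exponential of a commutator in the complexified Lie algebra of the stabilizer.
This forces the leading transversal term of an anti-invariant distribution to
vanish near a generic point of its support. The proof uses no descent, Fourier
transform, $D$-modules or invariant theory, and needs no growth condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

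Let $G=GL_{2n}(\R)$ and let $H=Sp_{2n}(\R)$ be the subgroup preserving the
standard symplectic form. The group $H\times H$ acts on $G$ by
$(h_1,h_2)g=h_1gh_2^{-1}$. Our purpose is to give a simple proof of the
following result of Aizenbud and Sayag \cite{AS}.

\begin{thmA}
Transposition fixes every $H\times H$-invariant distribution on $G$.
\end{thmA}

The distributions here are arbitrary, not necessarily tempered. The
Gelfand--Kazhdan criterion turns Theorem A into a multiplicity one statement.

\begin{thmB}
If $E$ is an irreducible admissible smooth Fr\'echet representation of $G$,
then $\dim\Hom_H(E,\C)\le 1$.
\end{thmB}

The $p$-adic case is due to Heumos and Rallis \cite{HR}, and the complex case
to Sayag \cite{S}. In \cite{AS}, generalized Harish-Chandra descent \cite{AG}
and the results of \cite{S} reduce Theorem A to the \emph{regularity} of the
pair $(G,H)$. Regularity is then proved using the classification of nilpotent
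orbits, a theorem of Kostant and Rallis, the Fourier transform and the
integrability theorem for $D$-modules. We use none of these. Regularity is not
a step in our argument, but the same method proves it in a few lines
(Theorem C in \S\ref{sec:reg}).

A different approach to such statements was found recently by Li, Xiao and Yu
\cite{LXY} and by Ge \cite{Ge}. They test distributions on polynomial multiples
of a Gaussian, and then compute with the generators given by classical invariant
theory, modulo a moment map ideal. In particular they obtain the analogue of
Theorem A for tempered distributions on complex matrices. Li and Xiao \cite{LX}
extend that method to real groups and apply it to linear periods. It concerns
tempered distributions, so a further result such as \cite[Theorem 4.0.2]{AG} is
needed to reach all distributions. Our argument is local. It needs neither that
step nor any description of invariant polynomials.

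\subsection{Main ingredients of the proof}
Write $g^*$ for the symplectic adjoint of $g$. Up to $H\times H$, transposition
is the involution $\tau(g)=-g^*$. Every double coset contains a point $f$ fixed
by $\tau$. The conormal space to the double coset at $f$ consists of matrices
commuting with $f^2$, and $\tau$ acts on it as conjugation by $f$. This is the
same as conjugation by the complex matrix
$$u=f\,(-f^2)^{-1/2}.$$
Now $u$ lies in the complexified Lie algebra of the stabilizer, and $u^2=-1$
gives $u=\exp(\frac{\pi}{2}u)$. So any tensor on the conormal space which is
killed by the Lie algebra of the stabilizer is fixed by $\tau$. As far as we
know, this observation is new. It makes Bruhat's classical method sufficient at
every point of $G$.

The other ingredients are known. The linear algebra is the normal form of an
operator that is self-adjoint for a symplectic form; see \cite{GG}, which is
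also used in \cite{AS}, and \cite{FMMX} for the existence of $f$. The matrix $u$
is the symplectic factor in an algebraic polar decomposition of $f$. Transversal
symbols go back to Bruhat \cite{Br}; see also \cite{KV}. Vanishing criteria that
are checked on stabilizers, in the spirit of our Theorem \ref{criterion}, appear
for example in \cite{KV,JSZ,AG2}. We include proofs of the versions we need.

\subsection{Structure of the paper}
Section \ref{sec:prel} collects standard tools and derives Theorem B from
Theorem A. Section \ref{sec:van} proves the vanishing criterion. Section
\ref{sec:app} verifies its hypothesis, first on the group, which gives
Theorem A, and then on the tangent space to $G/H$, which gives regularity.

\section{Preliminaries}\label{sec:prel}

\subsection{Equivariant distributions}
In this subsection $L$ is a Lie group and $\chi:L\to\{\pm1\}$ is a continuous
character. A distribution, or a generalized section of an $L$-equivariant
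bundle, is called \emph{$\chi$-equivariant} if each $\gamma\in L$ multiplies it
by $\chi(\gamma)$.

\begin{notation}
For a manifold $X$ with an action of $L$, let $\cD(X)^{L,\chi}$ be the space of
$\chi$-equivariant continuous functionals on $C_c^\infty(X)$. For a submanifold
$Y\subset X$, let $CN_Y$ be its conormal bundle and $\Dens_Y$ its line bundle of
densities. Put
$$\cE_Y^k=(\Sym^k CN_Y)^*\otimes\Dens_Y\otimes\,\C .$$
A generalized section of $\cE_Y^k$ is thus a continuous functional on
$C_c^\infty(Y,\Sym^kCN_Y\otimes\C)$.
\end{notation}

\begin{lemma}[Transversal symbol]\label{symbol}
Let $L$ act on a manifold $\Omega$, and let $\xi\in\cD(\Omega)^{L,\chi}$ be
non-zero and supported on an $L$-stable closed submanifold $Y$. Assume that
$\Omega=LU$ for an open set $U$ on which $\xi$ has finite order. Then for some
$k\geq 0$ the bundle $\cE_Y^k$ has a non-zero $\chi$-equivariant generalized
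section.
\end{lemma}

\begin{proof}
Let $I_k\subset C_c^\infty(\Omega)$ consist of the functions whose derivatives
of order less than $k$ vanish on $Y$. If $\xi$ has order at most $m$ on $U$,
then it kills the elements of $I_{m+1}$ supported in $U$
\cite[Theorem 2.3.3]{Ho}. By equivariance and a partition of unity it kills all
of $I_{m+1}$. It does not kill $I_0=C_c^\infty(\Omega)$. Take the largest $k$
with $\xi|_{I_k}\neq0$. The Taylor term of degree $k$ gives an $L$-equivariant
isomorphism
$$I_k/I_{k+1}\cong C_c^\infty(Y,\Sym^kCN_Y\otimes\C).$$
The functional induced by $\xi$ on the right hand side is continuous, as one
sees in local coordinates. It is the required section.
\end{proof}

The value of an invariant smooth section at a point is fixed by the stabilizer
of that point. The next lemma is the counterpart for generalized sections.

\begin{lemma}\label{isotropy}
Let $\eta$ be a $\chi$-equivariant generalized section of an $L$-equivariant
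vector bundle $\cE$ on a manifold $Y$. Let $Y_0\subset Y$ be open, and let
$c:Y_0\to L$ be a smooth map with $c(y)y=y$ for all $y\in Y_0$. Regard $c$ as
the automorphism of $\cE|_{Y_0}$ which acts on the fiber $\cE_y$ by $c(y)$. Then
$c\,\eta=\chi(c)\,\eta$ on $Y_0$.
\end{lemma}

\begin{proof}
After twisting $\cE$ by $\chi$ we may assume that $\chi=1$. Consider the
submersions $a,p:L\times Y_0\to Y$ given by $a(\gamma,y)=\gamma y$ and
$p(\gamma,y)=y$. The maps $\gamma:\cE_y\to\cE_{\gamma y}$ form an isomorphism
$A:p^*\cE\to a^*\cE$, and the invariance of $\eta$ gives
$$a^*\eta=A\,p^*\eta .$$
Pull this identity back by the diffeomorphism
$(\gamma,y)\mapsto(\gamma c(y),y)$. This leaves $a$ and $p$ unchanged and
replaces $A$ by $A\circ c$. Hence $A\,p^*(c\,\eta)=A\,p^*\eta$, and so
$c\,\eta=\eta$ on $Y_0$.
\end{proof}

\subsection{Semi-algebraic sets}
By the Tarski--Seidenberg theorem, sets and maps defined by first order formulas
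over $\R$ are semi-algebraic. We also use three textbook facts, for which see
\cite[Chapters 2 and 9]{BCR}. Semi-algebraic maps are not assumed to be
continuous.

\begin{proposition}\label{semialg}
\leavevmode
\begin{enumerate}
\item A surjective semi-algebraic map has a semi-algebraic section.
\item Let $Z\subset\R^N$ be a non-empty semi-algebraic set of dimension $d$ and
let $\phi:Z\to\R^m$ be semi-algebraic. There is a semi-algebraic subset $Z'$,
closed in $Z$ and of dimension less than $d$, such that $Z\setminus Z'$ is a
$d$-dimensional smooth submanifold of $\R^N$ on which $\phi$ is smooth.
\item A semi-algebraic set has the same dimension as its Zariski closure.
\end{enumerate}
\end{proposition}

\subsection{Gelfand pairs and invariant distributions}
As in \cite{AS}, the passage to representations rests on the following results,
which are Theorems 2.3.2 and 2.4.2 of \cite{AGS} specialized to $G$. Smooth
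Fr\'echet representations are understood to have moderate growth, and
functionals to be continuous.

\begin{theorem}\label{GK}
Let $E$ be an irreducible admissible smooth Fr\'echet representation of $G$, and
let $\widetilde E$ be its smooth contragredient.
\begin{enumerate}
\item If an involutive anti-automorphism of $G$ preserves $H$ and fixes all
$H\times H$-invariant distributions on $G$, then
$\dim\Hom_H(E,\C)\cdot\dim\Hom_H(\widetilde E,\C)\le1$.
\item $\widetilde E$ is isomorphic to the twist of $E$ by $g\mapsto(g^t)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Theorem B follows from Theorem A.
\end{corollary}

\begin{proof}
Transposition preserves $H$. So (1) applies, and by (2) the two factors in (1)
are equal.
\end{proof}

\subsection{The symmetric pair}

\begin{notation}
Let $V=\R^{2n}$, $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$
and $\omega(v,w)=v^tJw$. For $a\in\g=\Mat_{2n}(\R)$ put $a^*=J^{-1}a^tJ$, so that
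$\omega(av,w)=\omega(v,a^*w)$. We extend $*$ complex linearly to $\g\otimes\C$.
Then $H=\{g\in G: g^*g=1\}$. Put
$$\h=\{a\in\g: a^*=-a\},\qquad \gd=\{a\in\g: a^*=a\},\qquad
\h_x=\{a\in\h: ax=xa\}.$$
\end{notation}

The space $\h$ is the Lie algebra of $H$. Since $\tr(a^*b^*)=\tr(ab)$, the
annihilator of $\h$ under the trace form is $\gd$.

\section{A vanishing criterion for equivariant distributions}\label{sec:van}
\setcounter{lemma}{0}

Throughout this section $L$ is a real linear algebraic group with Lie algebra
$\fl$, and $X$ is an $L$-stable Zariski open subset of a finite dimensional real
algebraic representation of $L$. For $z\in X$ let $L_z$ be the stabilizer,
$\fl_z$ its Lie algebra, and $C_z\subset T_z^*X$ the conormal space to the orbit
$Lz$. Both $L_z$ and $\fl_z\otimes\C$ act on $C_z\otimes\C$.

\begin{definition}\label{inner}
An involution $s\in L$ is \textbf{inner at $z$} if $sz=z$ and there is
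$\alpha\in[\fl_z,\fl_z]\otimes\C$ such that $s=\exp(\alpha)$ as operators on
$C_z\otimes\C$.
\end{definition}

If $s$ is inner at $z$ and $\gamma\in L$, then $\gamma s\gamma^{-1}$ is inner at
$\gamma z$.

\begin{theorem}\label{criterion}
Let $\chi:L\to\{\pm1\}$ be a continuous character and let $\tau\in L$ be an
involution with $\chi(\tau)=-1$. Suppose that $\tau$ is inner at every point of
a semi-algebraic set $F\subset X$ which meets all $L$-orbits. Then
$\cD(X)^{L,\chi}=0$.
\end{theorem}

We first record what the hypothesis says about a single fiber of $\cE_Y^k$.

\begin{proposition}\label{fiber}
Let $Y\subset X$ be an $L$-stable submanifold and let $s$ be inner at $y\in Y$.
Then $s$ fixes every vector of the fiber $(\cE_Y^k)_y$ that is killed by
$\fl_y$.
\end{proposition}

\begin{proof}
Take $\alpha$ as in Definition \ref{inner}. The conormal space to $Y$ at $y$ is
an $L_y$-stable subspace of $C_y$. Hence $s=\exp(\alpha)$ on its
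complexification, and on the duals of the symmetric powers of that space. On the
line $(\Dens_Y)_y\otimes\C$ the element $s$ acts by $1$, being an involution
that preserves positive densities. The element $\alpha$ acts on this line by
$0$, being a sum of commutators. So $s=\exp(\alpha)$ on $(\cE_Y^k)_y$, and the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Proposition \ref{semialg}(1), the action map $L\times F\to X$ has a
semi-algebraic section $z\mapsto(\gamma(z),f(z))$. Put
$c(z)=\gamma(z)\tau\gamma(z)^{-1}$. Then $c(z)$ is inner at $z$ and
$\chi(c(z))=-1$. Fix a basis of $\fl$ and an inner product on $\fl$, and let
$\beta_1(z),\dots,\beta_r(z)$ be the orthogonal projections of the basis vectors
to $\fl_z$. They span $\fl_z$ and are semi-algebraic in $z$.

Suppose that $0\neq\xi\in\cD(X)^{L,\chi}$. Let $Z$ be the Zariski closure of
$\Supp\xi$ in $X$; it is $L$-stable. By Proposition \ref{semialg}(2) there is a
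closed semi-algebraic $Z'\subset Z$ of smaller dimension such that
$Z\setminus Z'$ is a submanifold on which $c,\beta_1,\dots,\beta_r$ are smooth.
By Proposition \ref{semialg}(3), $\Supp\xi$ is not contained in $Z'$. Choose a
relatively compact open subset $U$ of $X\setminus Z'$ that meets $\Supp\xi$, and
put
$$\Omega=LU,\qquad Y_0=Z\cap U,\qquad Y=Z\cap\Omega=LY_0 .$$
Since $Y\cap\gamma U=\gamma Y_0$ for all $\gamma\in L$, the set $Y$ is a closed
submanifold of $\Omega$. The distribution $\xi$ has finite order on $U$. So
Lemma \ref{symbol}, applied to $\xi|_\Omega$, gives a non-zero
$\chi$-equivariant generalized section $\eta$ of $\cE=\cE_Y^k$ for some $k$.

Apply Lemma \ref{isotropy} to $c$. Apply it also to the maps
$y\mapsto\exp(t\beta_i(y))$, $t\in\R$, and differentiate at $t=0$. We get
$c\,\eta=-\eta$ and $\beta_i\,\eta=0$ on $Y_0$, where $\beta_i$ acts on each
fiber $\cE_y$ by $\beta_i(y)\in\fl_y$. In other words, $\eta|_{Y_0}$ is killed
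by the smooth bundle map
$$B=(1+c,\beta_1,\dots,\beta_r):\ \cE|_{Y_0}\longrightarrow
(\cE|_{Y_0})^{\oplus(r+1)} .$$
This map is injective on each fiber. Indeed, if all $\beta_i(y)$ kill
$v\in\cE_y$, then $(1+c(y))v=2v$ by Proposition \ref{fiber}. Therefore $B$ has a
smooth left inverse, and $\eta|_{Y_0}=0$. By equivariance $\eta$ vanishes on
$LY_0=Y$, a contradiction.
\end{proof}

\section{Application to the pair $(GL_{2n}(\R),Sp_{2n}(\R))$}\label{sec:app}

\subsection{Representatives of the double cosets}
Consider the semi-algebraic set
$$F=\{f\in G\cap\h:\ \text{there is } e\in\h \text{ with } e^2=1
\text{ and } ef=-fe\}.$$

\begin{proposition}\label{cosets}
$G=HF$.
\end{proposition}

We deduce this from the following version of the normal form of a self-adjoint
operator (cf.\ \cite{GG,FMMX}).

\begin{lemma}\label{normal}
For each $x\in\gd$ there is a homomorphism of unital $\R$-algebras
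$\rho:\Mat_2(\R[t])\to\g$ which sends $tI_2$ to $x$ and sends traceless matrices
into $\h$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the symplectic space $V$. For any
polynomial $q$ and any $v\in V$ we have
$\omega(q(x)v,v)=\omega(v,q(x)v)=-\omega(q(x)v,v)$. Hence every cyclic subspace
$\R[x]v$ is isotropic.

Let $\mu$ be the minimal polynomial of $x$, let $d=\deg\mu$, and let
$A=\R[t]/(\mu)$. Choose $v$ such that $v,xv,\dots,x^{d-1}v$ are linearly
independent. Then choose $w$ such that $\omega(x^iv,w)$ is $0$ for $i<d-1$ and
$1$ for $i=d-1$. Define $\lambda:A\to\R$ by $\lambda(a)=\omega(a(x)v,w)$. The
pull-back of $\omega$ under
$$A^2\to V,\qquad (a,b)\mapsto a(x)v+b(x)w,$$
is the form $\big((a,b),(a',b')\big)\mapsto\lambda(ab'-a'b)$. It is
non-degenerate, since the matrix $(\lambda(t^{i+j}))_{0\le i,j<d}$ has ones on
the anti-diagonal and zeros above it. Thus $A^2$ is identified with a
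non-degenerate $x$-stable subspace $V_1\subset V$.

The algebra $\Mat_2(\R[t])$ acts on $V_1=A^2$, with $tI_2$ acting as $x$.
Traceless matrices are skew-adjoint for the determinant $ab'-a'b$, and hence for
$\omega$. The orthogonal complement $V_1^\perp$ is also $x$-stable, and we apply
the induction hypothesis to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cosets}]
Given $g\in G$, apply the lemma to $x=g^*g$ and put
$$f=\rho\begin{pmatrix}0&-t\\1&0\end{pmatrix},\qquad
e=\rho\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Then $e,f\in\h$, $e^2=1$, $ef=-fe$ and $f^*f=-f^2=g^*g$. So $f\in F$ and
$gf^{-1}\in H$.
\end{proof}

\subsection{Proof of Theorem A}
Let $\tau(g)=-g^*$. For $h_1,h_2\in H$ we have
$\tau(h_1gh_2^{-1})=h_2\tau(g)h_1^{-1}$. So the group
$L=(H\times H)\rtimes\{1,\tau\}$, in which $\tau$ exchanges the two factors,
acts linearly on $\g$ and preserves $X=G$.

\begin{proposition}\label{key}
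The involution $\tau$ is inner at every $f\in F$.
\end{proposition}

\begin{proof}
Since $f^*=-f$, the point $f$ is fixed by $\tau$. Put $x=-f^2\in\gd$. Write
tangent vectors at $f$ as $fv$ with $v\in\g$, and identify $b\in\g$ with the
covector $fv\mapsto\tr(bv)$.

The tangent space to the orbit is $f\h+\h f$. So $b\in C_f$ if and only if both
$b$ and $fbf^{-1}$ lie in $\gd$. For $b\in\gd$ we have $(fbf^{-1})^*=f^{-1}bf$.
Hence
$$C_f=\{b\in\gd: bx=xb\}.$$
Next, $\tau(fv)=f\cdot f^{-1}v^*f$. For $b\in C_f$ we have
$$\tr(bf^{-1}v^*f)=\tr(fbf^{-1}v^*)=\tr(fbf^{-1}v),$$
because $fbf^{-1}\in\gd$. Thus $\tau$ acts on $C_f$ by $\Ad(f)$.

If $a\in\h_x$, then $(faf^{-1})^*=-f^{-1}af=-faf^{-1}$. So
$\iota(a)=(faf^{-1},a)$ defines a homomorphism of Lie algebras
$\iota:\h_x\to\fl_f$. The element $\iota(a)$ sends $fv$ to $f[a,v]$, and
therefore acts on $C_f$ by $\ad(a)$.

Since $x$ is invertible, there is $q\in\C[t]$ with $q(x)^2x=1$: interpolate a
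branch of $t^{-1/2}$ to sufficiently high order at each eigenvalue of $x$. Put
$u=f\,q(x)$. Then
$$u\in\h_x\otimes\C,\qquad u^2=-1,\qquad
\exp\big(\tfrac{\pi}{2}u\big)=\cos\tfrac{\pi}{2}+u\sin\tfrac{\pi}{2}=u .$$
The elements of $C_f$ commute with $q(x)$. So, as operators on $C_f\otimes\C$,
$$\tau=\Ad(f)=\Ad(u)=\exp\big(\tfrac{\pi}{2}\ad(u)\big).$$

Finally, take $e$ as in the definition of $F$. It commutes with $x$ and
anticommutes with $u$. Hence $(eu)^*=ue=-eu$, so both $e$ and $eu$ lie in
$\h_x\otimes\C$, and $[e,eu]=2u$. Therefore $\alpha=\frac{\pi}{2}\iota(u)$ lies
in $[\fl_f,\fl_f]\otimes\C$, as required.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\chi:L\to\{\pm1\}$ be the character with kernel $H\times H$. Propositions
\ref{cosets} and \ref{key} and Theorem \ref{criterion} give $\cD(G)^{L,\chi}=0$.
If $\xi$ is an $H\times H$-invariant distribution, then $\xi-\tau\xi$ lies in
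this space, so $\tau\xi=\xi$. Since $g^t=J\tau(g)J$ and $J\in H$, transposition
fixes $\xi$ too.
\end{proof}

\subsection{Regularity}\label{sec:reg}
Let $Q\subset\gd$ be the subspace of traceless matrices, on which $H$ acts by
conjugation. It is the invariant complement to $(\gd)^H=\R I_{2n}$. Regularity
of $(G,H)$ \cite[Definition 7.4.2]{AG} is the assertion that, for certain
elements $g\in G$, all $H$-invariant distributions on $Q$ are
$\Ad(g)$-invariant. The elements in question are required, among other things,
to have $gg^*$ scalar. So the following statement contains Theorem C of
\cite{AS}.

\begin{thmC}
If $g\in G$ and $gg^*$ is scalar, then $\Ad(g)$ fixes every $H$-invariant
distribution on $Q$. In particular, $(G,H)$ is regular.
\end{thmC}

\begin{proof}
This time let $L=\{g\in G: gg^*=\pm1\}$ act on $X=Q$ by conjugation, and let
$\chi(g)=gg^*$. After rescaling $g$ we may assume that $g\in L$. Since
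$\ker\chi=H$, it suffices to show that $\cD(Q)^{L,\chi}=0$.

The matrix
$\varepsilon=\left(\begin{smallmatrix}I_n&0\\0&-I_n\end{smallmatrix}\right)$
lies in $\h$, and it is an involution in $L$ with $\chi(\varepsilon)=-1$. Let
$F'$ be the semi-algebraic set of those $x\in Q$ for which $\varepsilon$ is a
commutator of two elements of $\h_x$. On $Q\otimes\C$ we have
$$\Ad(\varepsilon)=\Ad(i\varepsilon)
=\exp\big(\tfrac{\pi}{2}\ad(i\varepsilon)\big),$$
so $\varepsilon$ is inner at every point of $F'$.

Given $x\in Q$, take $\rho$ as in Lemma \ref{normal}. The involution
$$e=\rho\begin{pmatrix}1&0\\0&-1\end{pmatrix}
=\left[\rho\begin{pmatrix}0&1\\0&0\end{pmatrix},
\rho\begin{pmatrix}0&0\\1&0\end{pmatrix}\right]$$
is a commutator of two elements of $\h_x$. Since $e^*e=-1$, its two eigenspaces
are complementary Lagrangians. Choosing dual bases in them gives $h\in H$ with
$heh^{-1}=\varepsilon$, and then $hxh^{-1}\in F'$. Thus $F'$ meets every orbit,
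and Theorem \ref{criterion} applies.
\end{proof}

\begin{thebibliography}{FMMX}

\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{Generalized Harish-Chandra
descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem},
with an appendix by the authors and E. Sayag, Duke Math. J. \textbf{149} (2009),
509--567. arXiv:0812.5063.

\bibitem[AG2]{AG2} A. Aizenbud and D. Gourevitch, \emph{Smooth transfer of
Kloosterman integrals (the Archimedean case)}, Amer. J. Math. \textbf{135}
(2013), 143--182.

\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and E. Sayag,
\emph{$(GL_{n+1}(F),GL_n(F))$ is a Gelfand pair for any local field $F$},
Compos. Math. \textbf{144} (2008), 1504--1524. arXiv:0709.1273.

\bibitem[AS]{AS} A. Aizenbud and E. Sayag, \emph{Invariant distributions on
non-distinguished nilpotent orbits with application to the Gelfand property of
$(GL_{2n}(\R),Sp_{2n}(\R))$}, arXiv:0810.1853.

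\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem[Br]{Br} F. Bruhat, \emph{Sur les repr\'esentations induites des groupes
de Lie}, Bull. Soc. Math. France \textbf{84} (1956), 97--205.

\bibitem[FMMX]{FMMX} H. Fa{\ss}bender, D. S. Mackey, N. Mackey and H. Xu,
\emph{Hamiltonian square roots of skew-Hamiltonian matrices}, Linear Algebra
Appl. \textbf{287} (1999), 125--159.

\bibitem[Ge]{Ge} Y. Ge, \emph{Multiplicity one and van Dijk's conjecture for
connected complex symmetric spaces}, arXiv:2610.14540.

\bibitem[GG]{GG} D. Goldstein and R. M. Guralnick, \emph{Alternating forms and
self-adjoint operators}, J. Algebra \textbf{308} (2007), 330--349.

\bibitem[HR]{HR} M. J. Heumos and S. Rallis, \emph{Symplectic-Whittaker models
for $GL_n$}, Pacific J. Math. \textbf{146} (1990), 247--279.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial
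differential operators I}, 2nd ed., Springer, 1990.

\bibitem[JSZ]{JSZ} D. Jiang, B. Sun and C.-B. Zhu, \emph{Uniqueness of
Ginzburg--Rallis models: the Archimedean case}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 2763--2802.

\bibitem[KV]{KV} J. A. C. Kolk and V. S. Varadarajan, \emph{On the transverse
symbol of vectorial distributions and some applications to harmonic analysis},
Indag. Math. (N.S.) \textbf{7} (1996), 67--96.

\bibitem[LX]{LX} Y. Li and J. Xiao, \emph{Uniqueness of twisted linear periods
over Archimedean division algebras}, arXiv:2610.19875.

\bibitem[LXY]{LXY} Y. Li, J. Xiao and J. Yu, \emph{Regularity of complex
symmetric pairs}, arXiv:2608.18928v2.

\bibitem[S]{S} E. Sayag, \emph{$(GL_{2n}(\C),Sp_{2n}(\C))$ is a Gelfand pair},
arXiv:0805.2625.

\end{thebibliography}

\end{document}
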